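\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sieg}{\mathfrak{H}_2}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Jac}{Jac}
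\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Euler characteristics of arabesque Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arabesque curves of Eskin, McMullen, Mukamel and Wright form an infinite series of Teichm\"uller curves in genus four, indexed by a discriminant $D$. We compute their orbifold Euler characteristics for every $D \geqslant 5$. For non-square $D$ the answer is $-80$ times the Euler characteristic of the Hilbert modular surface. For square $D$ there is an explicit correction, which yields an exact count of square-tiled surfaces. The proof cuts out the arabesque locus by a modular form attached to a three-torsion point on an abelian surface.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $X$ be a curve of genus four and $\omega$ a holomorphic one-form with divisor $3P+3Q$, where $P \neq Q$. The form is \textbf{arabesque} if $X$ has an involution $J$ with exactly two fixed points, and:
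\[ J^*\omega=-\omega, \qquad 3P \sim 3Q. \]
These forms make up a four-dimensional $\GL_2^+(\R)$-invariant variety $\Omega A$. It was discovered in \cite{EMMW} as the variety generated by quadrilaterals of type $(1,1,2,8)$; see also \cite{McM23}, and Corollary~\ref{cor: linear} for the agreement of the two descriptions.

The Prym variety $B$ of $(X,J)$ is a principally polarised abelian surface. Requiring $\omega$ to be an eigenform for real multiplication on $B$ by the quadratic order $\OO_D$ defines the \textbf{arabesque curve}:
\[ A_D \subseteq \PP\Omega A. \]
It is a finite union of Teichm\"uller curves, which are arithmetic precisely when $D$ is a square.

Infinite series of primitive Teichm\"uller curves in a fixed genus are scarce \cite{EFW}. Euler characteristics have been found for the Weierstrass, Prym and gothic series \cite{Bai,Mol,MT}. To our knowledge the arabesque case has remained open. We settle it here.

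\subsection{Results} The class $\xi=[P-Q]$ is a point of order three on $B$. Its annihilator $\fa \subseteq \OO_D$ is locally constant on $A_D$, and we let $A_D(\fa)$ be the union of the components with given annihilator. The table lists the possible ideals, and the number $n(\fa)$ of points of $B[3]$ with annihilator $\fa$. Here $\fp,\fp'$ are the primes above $3$. The last row is needed only for square $D$.
\begin{equation} \label{eqn: table}
\begin{array}{c|c|ccc|cc}
D \bmod 3 & 2 & & 1 & & \multicolumn{2}{c}{0} \\ \hline
\fa & (3) & \fp & \fp' & (3) & \fp & (3) \\
n(\fa) & 80 & 8 & 8 & 64 & 8 & 72 \\
k(\fa) & & 4 & 1 & 2 & 3 & 2
\end{array}
\end{equation}
Write $X_D$ for the Hilbert modular surface of discriminant $D$. Section~\ref{sec: nonsquare} treats the non-arithmetic curves.

\begin{introthm}{X}[Theorem~\ref{thm: nonsquare}] \label{thm: X}
If $D$ is not a square, then $\chi(A_D(\fa)) = -n(\fa)\,\chi(X_D)$. In particular:
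\[ \chi(A_D) = -80\,\chi(X_D). \]
\end{introthm}

\noindent The right-hand side is explicit. For $D=f^2D_0$ with $D_0$ fundamental, \cite[Theorem~2.12]{Bai} gives:
\[ \chi(X_D) = 2f^3\,\zeta_{\Q(\sqrt{D})}(-1) \prod_{p \mid f}\left(1-\left(\tfrac{D_0}{p}\right)p^{-2}\right). \]

Section~\ref{sec: square} treats the arithmetic curves. Put $\varphi_2(d)=d^2\prod_{p \mid d}(1-p^{-2})$, so that $\chi(X_{d^2})=d\varphi_2(d)/72$ for $d \geqslant 3$. We label the primes so that $A_{d^2}(\fp)$ is the locus where $\int_Q^P\omega$ is an absolute period.

\begin{introthm}{Y}[Theorem~\ref{thm: square}] \label{thm: Y}
If $D=d^2$ with $d \geqslant 3$, then:
\[ \chi(A_{D}(\fa)) = -n(\fa)\left(1-\frac{k(\fa)}{d}\right)\chi(X_{D}), \qquad \chi(A_{D}) = -\frac{10d-21}{9}\,\varphi_2(d). \]
\end{introthm}

\noindent This determines the number of square-tiled surfaces in $\Omega A$ (Corollary~\ref{cor: origami}). For instance, if $m \geqslant 4$ is prime to $3$, there are exactly $\frac23(m-4)\varphi_2(m)$ reduced ones with $2m$ squares.

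Here are the first values of $-\chi(A_D)$, split by ideal in the order of \eqref{eqn: table}:
\[
\begin{array}{c|cccccc}
D & 5 & 8 & 9 & 12 & 13 & 16 \\ \hline
-\chi(A_D) & \frac{16}{3} & \frac{40}{3} & 0+8 & \frac83+24 & \frac83+\frac83+\frac{64}{3} & 0+4+\frac{64}{3}
\end{array}
\]

\subsection{Proof strategy} Suppose that $B$ is the Jacobian of a genus two curve $y^2=f(s)$. Points of order three on $B$ correspond to decompositions
\[ f = G^2+H^3 \]
with $G$ cubic and $H$ quadratic. A one-form $\omega$ on this curve vanishes over a single point $s_0 \in \PP^1$. Apart from one degenerate case, we show that $(B,\pm\xi,\omega)$ comes from an arabesque form if and only if
\[ G(s_0)=0, \]
and that the arabesque form is then unique. This parallels the Weierstrass curves in genus two, whose equation is $f(s_0)=0$.

The quantity $G(s_0)$ has poles along certain loci of products of elliptic curves. We express it through theta functions and remove the poles, without introducing any further zeros. Recall that $X_D$ is a quotient of $\HH^2$, with coordinates $(\tau_1,\tau_2)$, and that the periods of the eigenform depend only on $\tau_1$.

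\begin{introthm}{Z}[Theorem~\ref{thm: divisor}] \label{thm: Z}
Let $D \geqslant 5$. To each point $\xi$ of order three is attached a holomorphic function $\Psi_\xi$ on $\HH^2$. Up to roots of unity, the Hilbert modular group permutes these functions with weight $(3,12)$. The zeros of $\Psi_\xi$ are the points where $(B,\pm\xi,[\omega])$ comes from a point of $A_D$. That point is unique, and $\Psi_\xi$ vanishes there to order exactly three in $\tau_2$.
\end{introthm}

\noindent Taking cube roots, the arabesque curves are cut out by Hilbert modular forms of weight $(1,4)$. Theorem~\ref{thm: X} follows by integration. For Theorem~\ref{thm: Y} we freeze $\tau_1$ and apply the valence formula in $\tau_2$. The number $k(\fa)$ is the average order of the functions $\Psi_\xi$ at a cusp.

\begin{remark} We do not decide whether $A_D(\fa)$ is connected. The curve $A_1$ is empty (Lemma~\ref{lem: degree}), so the only discriminant we omit is $D=4$.
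\end{remark}

\subsection{Other series} The method of computing the Euler characteristic of a Teichm\"uller curve from a Hilbert modular form is due to Bainbridge \cite{Bai}. He proved $\chi(W_D)=-\frac92\chi(X_D)$ for the Weierstrass curves of non-square discriminant; the square case goes back to \cite{EMS}. M\"oller and Zagier \cite{MZ} wrote Bainbridge's form in terms of theta derivatives. M\"oller \cite{Mol} then treated both Prym series, obtaining $-7\chi(X_D)$ in genus four. Theta functions are applied to arithmetic curves in \cite{KM}.

The closest work is that of M\"oller and Torres-Teigell \cite{MT}. They single out the two loci of \cite{EMMW} which contain infinite series, and treat the gothic one for non-square $D$. Their modular form also vanishes along modular curves, and the resulting Euler characteristic is not proportional to that of the ambient surface. Theorem~\ref{thm: X} shows that proportionality does hold for the other locus. A further series was constructed very recently in \cite{Refl}; we do not consider it.

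Two classical ingredients enter our argument. One is the description of three-torsion by $G^2+H^3$, for which see \cite{BFT}. The other is the bigonal construction \cite{Pan}, of which Section~\ref{sec: jacobians} is an instance.

\subsection*{Notation} Euler characteristics are taken in the orbifold sense. For a Teichm\"uller curve this means that of $\HH/\PSL(X,\omega)$, which is $-1/2\pi$ times its hyperbolic area. Abelian surfaces are principally polarised, and $\Sieg$ is the Siegel half-space. We use \cite{BL} for standard facts on theta functions and Prym varieties.

\section{The arabesque locus} \label{sec: locus}

\noindent We regard $J$ as part of the data. By Lemma~\ref{lem: degree} this makes no difference to $A_D$ when $D \geqslant 5$.

\subsection{Equations} The following normal form is a version of the dihedral equations of \cite{EMMW}. Put $x=(z+z^{-1})/2$ and $t=(z-z^{-1})/2$, so that $x^2-t^2=1$.

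\begin{lemma} \label{lem: equation} The arabesque triples $(X,J,\omega)$ are those given by
\begin{equation} \label{eqn: normal form} u^3=(a_1x+a_0)u+(b_1x+b_0)t, \qquad J(z,u)=(z^{-1},-u), \qquad \omega=\frac{dz}{z(3u^2-a_1x-a_0)}, \end{equation}
where $b_1 \neq 0$ and the equation defines a smooth curve in $\CC^*\times\CC$.
\end{lemma}

\begin{proof} Suppose $b_1 \neq 0$. Then $z$ is totally ramified over $0$ and $\infty$, at points $P,Q$ where $u$ has double poles. The discriminant of the cubic has eight zeros in $\CC^*$. By Riemann--Hurwitz the genus is at most four, with equality exactly when the affine curve is smooth. In that case $\omega$ has divisor $3P+3Q$, it is anti-invariant, and $J$ fixes only $(\pm1,0)$. So the triple is arabesque.

Conversely take an arabesque triple. An anti-invariant form has even order at a fixed point, so $J$ exchanges $P$ and $Q$. Choose $z$ with divisor $3P-3Q$ and $z\circ J=z^{-1}$. A genus four curve with a map of degree three to $\PP^1$ is not hyperelliptic, so $h^0(2P+2Q)=1+h^0(P+Q)=2$. Let $u$ span the functions in this space with trace zero over $\CC(z)$. It is an eigenvector of $J$, and so its polar divisor is $2P+2Q$.

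The forms $\omega,x\omega,t\omega,u\omega$ are a basis of $H^0(K_X)$. The anti-invariant forms have dimension two and include $\omega$ and $x\omega$, hence $u\circ J=-u$. Pole orders and parity now force the minimal polynomial of $u$ to have the shape \eqref{eqn: normal form} with $b_1\neq0$. The affine curve is smooth because the genus is four, and rescaling $u$ normalises $\omega$.
\end{proof}

\begin{corollary} \label{cor: linear} The locus $\Omega A$ is irreducible of dimension four, closed and $\GL_2^+(\R)$-invariant. The class of $\omega$ in $H^1(X,\CC)^-$ gives local coordinates on it. It is the $(1,1,2,8)$ locus of \cite{EMMW}.
\end{corollary}

\begin{proof} The parameters in \eqref{eqn: normal form} range over a nonempty Zariski open subset of $\CC^4$, and the triple determines them up to finitely many choices. This gives irreducibility and the dimension. The defining conditions are closed in the stratum.

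Triples without the condition $3P\sim3Q$ have period coordinates in the five-dimensional space $H^1(X,\{P,Q\};\CC)^-$. On $\Omega A$, Abel's theorem equates $3\int_Q^P\omega$ with the period along a locally constant integral cycle. So $\Omega A$ lies locally in a rational hyperplane which projects isomorphically to $H^1(X,\CC)^-$. Having dimension four, it is open in this hyperplane. This gives the coordinates and the invariance.

Setting $a_0=a_1=0$ gives $u^6=(x-1)(x+1)(b_1x+b_0)^2$, with $\omega$ proportional to $u\,dx/((x^2-1)(b_1x+b_0))$. These are the cyclic forms of type $(1,1,2,8)$. By \cite{EMMW} they generate a four-dimensional invariant variety, which must therefore be $\Omega A$.
\end{proof}

\subsection{Prym varieties} The polarisation of $\Jac X$ restricts to twice a principal polarisation $\Theta$ on the Prym variety $B$. The Abel--Prym map
\[ i\colon X\to B, \qquad p\mapsto [p-Jp] \]
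has class $2\Theta$, and $i_*\colon\Jac X\to B$ is dual to the inclusion. In particular $i_*$ is surjective on integral first homology. We identify $\omega$ with the form on $B$ which pulls back to it. The two forms have the same periods.

Let $\omega$ be any nonzero one-form on an abelian surface. If its periods form a lattice $\Pi$, its \textbf{degree} is the degree of the map $\Theta\to\CC/\Pi$. Otherwise its degree is infinite. Degree one means that the polarised surface is a product and $\omega$ comes from one factor.

\begin{lemma} \label{lem: degree} An arabesque form has degree at least two. If the degree is at least three, then $J$ is unique.
\end{lemma}

\begin{proof} If the degree is finite, the map $X\to\CC/\Pi$ has degree $2\deg\omega$ and has ramification index four at $P$. This proves the first claim.

Given a second involution $J'$, the automorphism $JJ'$ fixes $P$, $Q$ and $\omega$. It therefore acts by $(z,u)\mapsto(\kappa z,\nu u)$ with $\nu^2=1$ and $\kappa^2=\nu$. It is nontrivial, so $\kappa\neq1$, and \eqref{eqn: normal form} forces $a_1=b_0=0$. Then $(z,u)\mapsto(\sqrt{-1}\,z,-u)$ has order four and preserves $\omega$, which descends to a form without zeros. Hence $X$ covers a torus with degree four, and $\deg\omega\leqslant2$.
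\end{proof}

We will recognise arabesque forms using the next lemma.

\begin{lemma} \label{lem: recognition} Let $X$ have genus four and let $J$ be an involution with two fixed points. Let $i\colon X\to B$ be a map to an abelian surface, with $i\circ J=-i$, which sends a fixed point of $J$ to $0$. Suppose that $i_*\colon\Jac X\to B$ and its dual $i^*$ satisfy $i_*i^*=2$. Then $i^*$ identifies $B$ with the Prym variety, and $i$ with the Abel--Prym map.

Suppose also that $\omega\neq0$ is a form on $B$, and that $i^*\omega$ vanishes to order at least three at a point $P$ for which $i(P)$ has order three. Then $i^*\omega$ is arabesque, with $\xi=i(P)$.
\end{lemma}

\begin{proof} We have $Ji^*=-i^*$, so $i^*$ is an isogeny onto the Prym variety. It pulls back the polarisation of $\Jac X$ to twice that of $B$. It therefore matches the principal polarisations, and is an isomorphism. The maps $i^*i_*$ and $1-J$ agree, since both are $2$ on the Prym variety and $0$ on the image of $1+J$. Hence $i^*(i(p))=[p-Jp]$.

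For the second part put $Q=JP$. Then $[P-Q]=i(P)$ has order three, and the divisor of $i^*\omega$ must be $3P+3Q$.
\end{proof}

\subsection{Eigenforms} \label{sec: eigenforms} We recall the following from \cite{McM06,McM07,Bai}. Pairs $(B,[\omega])$, with $\omega$ an eigenform for proper real multiplication by $\OO_D$, are parametrised by
\[ X_D=\HH^2/\Gamma_D, \qquad \Gamma_D=\SL(\OO_D\oplus\OO_D^\vee). \]
The point $(\tau_1,\tau_2)$ corresponds to the form $dz_1$ on the quotient of $\CC^2$ by the vectors $(a+b\tau_1,a'+b'\tau_2)$, where $(a,b)\in\OO_D\oplus\OO_D^\vee$ and the dash denotes conjugation. For $D=d^2$ the eigenforms are exactly the forms of degree $d$. For other $D$ they have infinite degree.

Being an eigenform is a real-linear condition on absolute periods. By Corollary~\ref{cor: linear}, $A_D$ is thus a union of Teichm\"uller curves. The group $\GL_2^+(\R)$ acts on $\tau_1$ by M\"obius transformations, so the hyperbolic metric of $A_D$ is pulled back by $\tau_1$.

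The group $B[3]$ is free of rank two over $\OO_D/3$. This ring is $\mathbb F_9$, $\mathbb F_3\times\mathbb F_3$ or $\mathbb F_3[\epsilon]/\epsilon^2$ for $D\equiv2,1,0 \bmod 3$ respectively. The set $S(\fa)$ of points with annihilator $\fa$ therefore has the size $n(\fa)$ listed in \eqref{eqn: table}. It is preserved by $\Gamma_D$.

\section{The modular form} \label{sec: form}

\noindent Consider an abelian surface $B$, a point $\xi$ of order three, and a basis $(\omega,\alpha)$ of the one-forms on $B$. In Section~\ref{sec: definition} we attach a number $\Psi$ to these data when $B$ is a Jacobian. In Section~\ref{sec: products} we extend it across the products and describe its divisor.

\subsection{Definition} \label{sec: definition} Write $B=\CC^2/(\Z^2+\tau\Z^2)$. Fix a half-integral characteristic $m$ and put
\[ \theta=\theta[m], \qquad T=\theta[m+\eta], \qquad C=\{\theta=0\}\subseteq B, \]
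where $\eta=(\eta',\eta'')\in\frac13\Z^4$ is chosen so that $T$ vanishes on $C+\xi$. Thus $\xi=-(\tau\eta'+\eta'')$. Lattice translations multiply $T/\theta$ by cube roots of unity.

Assume that $C$ is smooth, and consider the multivalued one-form:
\[ \psi=\Res_C\left(\frac{T}{\theta}\;\omega\wedge\alpha\right). \]
Its cube is a section of $3K_C$. The space $H^0(3K_C)$ has a basis consisting of the four cubic monomials in $\omega,\alpha$ and the Wronskian $W=\omega^2\,d(\alpha/\omega)$. Define $\rho$ and $\gamma$ by:
\begin{equation} \label{eqn: rho gamma} \psi^3=\rho\, W+\gamma\,\alpha^3+(\text{monomials divisible by }\omega). \end{equation}
The divisor $\Delta$ of $\psi$ satisfies $[\Delta-K_C]=\pm\xi$. Since $\xi\neq-\xi$, it is not preserved by the hyperelliptic involution $\iota$. Hence $\rho\neq0$.

Let $\chi_{10}$ be Igusa's cusp form of weight ten \cite{Igu}. Its divisor on $\Sieg$ is twice the locus of products, which is the disjoint union of the $\Symp_4(\Z)$-translates of $\{\tau_{12}=0\}$. We view it as a function of $(B,\omega\wedge\alpha)$, homogeneous of degree $-10$. Set:
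\[ \Psi(B,\xi,\omega,\alpha)=\frac{\chi_{10}\,\gamma^3}{\rho}. \]
By the theta transformation formula, a change of $m$, of $\eta$ or of symplectic basis alters $T/\theta$ only by a translation and a root of unity of bounded order. Fix $N\geqslant1$ killing all these roots. Then $\rho^N$ and $\Psi^N$ depend only on $(B,\pm\xi,\omega,\alpha)$.

Replacing $(\omega,\alpha)$ by $(a\omega,b\alpha+c\omega)$ multiplies both $\psi$ and $W$ by $ab$. Consequently:
\begin{equation} \label{eqn: weights} \rho\mapsto(ab)^2\rho, \qquad \gamma\mapsto a^3\gamma, \qquad \Psi\mapsto a^{-3}b^{-12}\,\Psi. \end{equation}

Now write $C$ as $y^2=f(s)$. For the basis $(ds/y,s\,ds/y)$ we have $W=y\,(ds/y)^3$, and so
\begin{equation} \label{eqn: G} \psi^3=\rho\,(y-G(s))\,(ds/y)^3 \end{equation}
for a binary cubic $G$. The product $\psi\cdot\iota^*\psi$ is a single-valued quadratic differential. Hence $f=G^2+H^3$ for a binary quadratic $H$, and $\Delta$ is the divisor $\{H=0,\ y=G\}$.

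Conversely, given such a decomposition of a squarefree $f$, the divisor of $(y-G)(ds/y)^3$ is three times a non-canonical divisor $\Delta$. Since $h^0(\Delta)=1$, the decomposition arises from a point of order three as above.

The following formulae give access to $\rho$ and $\gamma$ when $C$ degenerates.

\begin{lemma} \label{lem: evaluation} Take linear coordinates $(u,v)$ on $\CC^2$ with $\omega=du$ and $\alpha=dv$. Let $c$ be a point where $\theta=\theta_v=0$, and let $e=\pm1$ be the parity of $\theta$. Put $T_+=T(c)$ and $T_-=-e\,T(-c)$. Then, with derivatives evaluated at $c$:
\[ T_+^3+T_-^3=2\gamma\,\theta_u^3, \qquad T_+^3-T_-^3=2\rho\,\theta_u^2\,\theta_{vv}. \]
\end{lemma}

\begin{proof} On $C$ we have $\psi=T\alpha/\theta_u$ and $\omega/\alpha=-\theta_v/\theta_u$. At $c$ the form $\omega$ vanishes, and $W=-\alpha^2d(\omega/\alpha)$ equals $(\theta_{vv}/\theta_u)\alpha^3$. So \eqref{eqn: rho gamma} reads $T_+^3=\gamma\theta_u^3+\rho\theta_u^2\theta_{vv}$. At $-c$ it reads $T_-^3=\gamma\theta_u^3-\rho\theta_u^2\theta_{vv}$.
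\end{proof}

\subsection{Extension across the products} \label{sec: products} We need a genus one analogue of \eqref{eqn: G}. Let $E$ be an elliptic curve with a one-form $dw$ and a point $\xi$ of order three. Let $\vartheta$ be the odd theta function, let $T$ be the theta function with characteristic which vanishes at $\xi$, and put
\[ l(E,\xi,dw)=T'(0)/T(0). \]
The elliptic function $(T/\vartheta)^3$ has a triple zero at $\xi$, and its expansion at the origin is proportional to $w^{-3}+3lw^{-2}+\cdots$. It is therefore proportional to $\wp'-6l\wp+\text{const}$. With $\beta=\wp'(\xi)\neq0$, $x=(\wp-\wp(\xi))/\beta$ and $y=\wp'/\beta$ we obtain:
\begin{equation} \label{eqn: elliptic model} y^2=(6lx+1)^2+4\beta x^3, \qquad dw=dx/y, \qquad \xi=(0,1). \end{equation}
Conversely, $(0,1)$ has order three on every smooth curve of this shape.

\begin{proposition} \label{prop: extension} The function $\Psi$ extends holomorphically to all $(B,\xi,\omega,\alpha)$ with $\deg\omega\neq1$. Its divisor is $3Z$, where $Z$ is a smooth hypersurface consisting of:
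\begin{enumerate}
\item the Jacobians for which $\omega$ vanishes over a root of $G$;
\item the products $E_1\times E_2$ with $\omega=dw_1+dw_2$ and $\xi=(\xi_1,\xi_2)$, for which $\xi_1$ and $\xi_2$ are both nonzero and $l_1+l_2=0$, where $l_j=l(E_j,\xi_j,dw_j)$.
\end{enumerate}
\end{proposition}

\begin{proof} Write $\Psi=\chi_{10}\rho^2\cdot(\gamma/\rho)^3$. On the locus of Jacobians the first factor is a unit. For the basis used in \eqref{eqn: G}, the form $\omega$ vanishes over $s=\infty$ and $-\gamma/\rho$ is the coefficient of $s^3$ in $G$. The coefficients of $G$ and $H$ can be varied freely, so $\gamma/\rho$ has nonzero differential. This proves the claim on the Jacobians.

Now work near $\tau_{12}=0$, with $\omega=a_1dz_1+a_2dz_2$ and $a_1a_2\neq0$. Put $w_j=a_jz_j$, $\alpha=dw_1$ and $\varepsilon=a_1a_2\tau_{12}/2\pi\sqrt{-1}$. Choose $m$ odd in both variables, so that $\theta$ is even. The theta series give
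\[ \theta=\exp(\varepsilon\,\partial_{w_1}\partial_{w_2})\big(\vartheta_1(w_1)\vartheta_2(w_2)\big), \qquad T=\exp(\varepsilon\,\partial_{w_1}\partial_{w_2})\big(T_1(w_1)T_2(w_2)\big), \]
where $\vartheta_j$ is odd and $T_j$ vanishes at $\xi_j$. Give $w_j$ weight one and $\varepsilon$ weight two. Then $\theta=\kappa(w_1w_2+\varepsilon)$ up to terms of weight at least four, with $\kappa\neq0$.

Write $\varepsilon=-h^2$, and note that $\partial_u=\partial_{w_2}$ and $\partial_v=\partial_{w_1}-\partial_{w_2}$. The implicit function theorem, applied to the variables $w_j/h$, gives a solution $c=(h,h)+O(h^3)$ of $\theta=\theta_v=0$. It is odd in $h$, and holomorphic in $h$ and the remaining parameters. At this point:
\[ \theta_u=\kappa h+O(h^3), \qquad \theta_{vv}=-2\kappa+O(h^2). \]

Suppose first that $\xi_1$ and $\xi_2$ are nonzero. Then $T(\pm c)=\lambda\,(1\pm(l_1+l_2)h+O(h^2))$ with $\lambda\neq0$. Lemma~\ref{lem: evaluation} shows that $\varepsilon\rho$ is a unit, and that:
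\[ \gamma/\rho=-6(l_1+l_2)+O(\varepsilon). \]
So $\chi_{10}\rho^2$ is again a unit. By \eqref{eqn: elliptic model} we can vary $l_1$ freely, so $\gamma/\rho$ again has nonzero differential.

Suppose next that one of $\xi_1,\xi_2$ is zero. Then $T(\pm c)=\pm\lambda h+O(h^2)$ with $\lambda\neq0$. Lemma~\ref{lem: evaluation} shows that $\gamma$ is a unit and that $\rho$ is meromorphic. As $\rho$ has no zeros for $\varepsilon\neq0$, it is a unit times $\varepsilon^j$ for some integer $j$. There are sixteen such points $\xi$. The stabiliser of $\{\tau_{12}=0\}$ permutes them transitively, so they share the same $j$.

To find $j$, consider the product $R$ of the functions $\rho^{2N}$ over all eighty points $\xi$, for the basis $(dz_1,dz_2)$. By \eqref{eqn: weights} it is a meromorphic modular form of weight $-320N$ for $\Symp_4(\Z)$. Its divisor is $2N(16j-64)$ times the locus of products. Hence $R/\chi_{10}^{N(16j-64)}$ and its inverse are both holomorphic. Nonzero Siegel modular forms have nonnegative weight, so $-320=10(16j-64)$ and $j=2$. Thus $\Psi=\chi_{10}\gamma^3/\rho$ is a unit in this case.
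\end{proof}

\begin{remark} The factor $\chi_{10}\rho^2$ which removes the poles has weight six. It vanishes to order six where $\xi$ lies in an elliptic factor, and nowhere else. Compare the weight one paramodular form $\Delta_1$ of Gritsenko and Nikulin \cite{GN}.
\end{remark}

\section{The Prym map} \label{sec: prym}

\noindent By \eqref{eqn: weights} we may view $Z$ as a threefold in the moduli space of triples $(B,\pm\xi,[\omega])$. We compare it with the arabesque locus through the Prym map:
\[ \mathcal P\colon (X,J,[\omega])\longmapsto(B,\pm[P-Q],[\omega]). \]

\begin{theorem} \label{thm: torelli} The map $\mathcal P$ is an injective local isomorphism $\PP\Omega A\to Z$. Its image contains every point of $Z$ with $\deg\omega\geqslant3$.
\end{theorem}

Local statements refer to orbifold charts. We construct preimages for Jacobians in Section~\ref{sec: jacobians} and for products in Section~\ref{sec: product preimages}. The proof is assembled in Section~\ref{sec: torelli proof}.

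\subsection{Jacobians} \label{sec: jacobians} Take a point of $Z$ with $B=\Jac C$, where $C$ is $y^2=f=G^2+H^3$ and $\omega$ vanishes over the root $s_0$ of $G$. Let $K$ be the quadratic obtained from $G$ by removing this root. Since $f$ is squarefree, $G$ and $H$ are coprime. So $H/K$ has degree two, and we let $\sigma$ be its deck involution.

\begin{lemma} \label{lem: jacobians} If $\sigma$ fixes $s_0$ then $\deg\omega=2$. Otherwise the normalisation $X$ of
\[ \{c+c'\in\operatorname{Sym}^2C : s(c')=\sigma(s(c))\} \]
carries an arabesque form which $\mathcal P$ sends to the given point. A general arabesque form arises in this way.
\end{lemma}

\begin{proof} Choose the coordinate $s$ so that $\sigma(s)=-s$. Then $H$ and $K$ have degree at most one in $r=s^2$. If $s_0$ is fixed we may take $s_0=0$. Then $f$ is a cubic in $r$, and $\omega$ is a multiple of $dr/y$. It is pulled back from an elliptic curve by a double cover, so it has degree two.

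Otherwise we may arrange that $s_0=1$, that $G=(s-1)K$ and $\omega=(s-1)ds/y$, and that the zero $r_0$ of $H$ is finite. Write $c=(s,y)$ and $c'=(-s,y')$. We have:
\begin{equation} \label{eqn: difference} y^2-y'^2=f(s)-f(-s)=-4sK^2. \end{equation}
As $H$ and $K$ are coprime, $f(s)$ and $f(-s)$ have no common root in $\CC^*$. Hence $r\colon X\to\PP^1$ is a connected cover of degree four.

Each root of $f$ in $\CC^*$ contributes two to the ramification of this cover. Each of $0$ and $\infty$ contributes three if it is a root of $f$, and one if it is not. The total is fourteen, so $X$ has genus four. The involution $J(c+c')=\iota c+\iota c'$ fixes only the two ramification points over $r=0$ and $r=\infty$. At both of them $c+c'$ is canonical.

Define $i(c+c')=[c+c'-K_C]$. The dual of $i_*$ is induced by the transposed correspondence, which sends $c$ to the pair of points $c+c'$ and $c+\iota c'$ of $X$. The composite sends $c$ to $2c+K_C$, so $i_*i^*=2$.

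Put $w=(y+y')/2K$. By \eqref{eqn: difference} we have $y=K(w-s/w)$ and $y'=K(w+s/w)$. Substituting gives a plane model of $X$, and a formula for the form:
\begin{equation} \label{eqn: plane model} K^2(w^2-1)(w^2-r)=H^3w^2, \qquad i^*\omega=\frac{(s-1)ds}{y}+\frac{(s+1)ds}{y'}=\frac{w(w^2-1)\,dr}{K\,(w^4-r)}. \end{equation}
Let $P$ be the point $(r,w)=(r_0,-1)$. We have $K(r_0)\neq0$ and $r_0\neq1$, again because $G$ and $H$ are coprime. So $r$ is a local coordinate at $P$, and $w^2-1$ vanishes there to order three. The same then holds for $i^*\omega$. At $P$ we have $y=G(s)$ and $y'=G(-s)$, so $c+c'=\Delta$ and $i(P)=\pm\xi$. Lemma~\ref{lem: recognition} now applies.

For the last claim, take general parameters in \eqref{eqn: normal form} and define $H,K$ by:
\[ a_1H+b_1K=2(1-r), \qquad a_0H+b_0K=2(1+r). \]
This is a general pair of linear polynomials in $r$, so $H^3+(s-1)^2K^2$ is squarefree. The birational substitution
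\[ x=\frac{w^2+1}{w^2-1}, \qquad t=\frac{2w}{w^2-1}, \qquad u=\frac{tH}{K} \]
takes the curve \eqref{eqn: plane model} to the curve \eqref{eqn: normal form}. Indeed both sides of the latter equation become $4t(w^2-r)/(K(w^2-1))$. The substitution respects the involutions and the zeros of the forms.
\end{proof}

\subsection{Products} \label{sec: product preimages}

\begin{lemma} \label{lem: products} A point of $Z$ with $B=E_1\times E_2$ and $\deg\omega\geqslant3$ lies in the image of $\mathcal P$.
\end{lemma}

\begin{proof} We have $l_2=-l_1$. Use \eqref{eqn: elliptic model} for both factors, changing the sign of $x$ in the second. This gives:
\[ y_1^2=(6l_1x+1)^2+4\beta_1x^3, \qquad y_2^2=(6l_1x+1)^2-4\beta_2x^3, \qquad dw_1=\frac{dx}{y_1}, \qquad dw_2=-\frac{dx}{y_2}. \]
If $\beta_1=-\beta_2$ then $dw_1$ and $dw_2$ have the same periods, and $\deg\omega=2$. So $\beta_1\neq-\beta_2$, and the two cubics have no common root.

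Let $X$ be the normalised fibre product of $E_1$ and $E_2$ over the $x$-line. It is a $(\Z/2)^2$-cover with seven branch points, so it has genus four. The involution $J$ negating $y_1$ and $y_2$ fixes only the two points over $x=\infty$. The natural map $i\colon X\to B$ sends these to $0$.

Both maps $X\to E_j$ have degree two, and the resulting correspondence between $E_1$ and $E_2$ factors through $\PP^1$. Hence $i_*i^*=2$. Finally $i^*\omega=(y_1^{-1}-y_2^{-1})\,dx$ vanishes to order three at $(x,y_1,y_2)=(0,1,1)$, which maps to $\xi$. We conclude by Lemma~\ref{lem: recognition}.
\end{proof}

\subsection{Proof} \label{sec: torelli proof}

\begin{proof}[Proof of Theorem~\ref{thm: torelli}] By Lemma~\ref{lem: jacobians}, a dense Zariski open subset $U\subseteq\PP\Omega A$ maps into $Z$. It does so injectively, because the construction there depends only on the point of $Z$. Arabesque forms never have degree one, so by Proposition~\ref{prop: extension} and continuity all of $\PP\Omega A$ maps into $Z$.

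Let $\Omega Z$ be the cone over $Z$, and consider in local charts the composite:
\begin{equation} \label{eqn: periods} \Omega A\longrightarrow\Omega Z\longrightarrow H^1(B,\CC)=H^1(X,\CC)^-. \end{equation}
It is a local isomorphism by Corollary~\ref{cor: linear}. All three spaces are smooth of dimension four. So the first map is a local isomorphism, and so is the second along the image of the first.

In particular $\mathcal P$ is open. If two points had the same image, then two disjoint open sets would have images meeting in a nonempty open set. This set cannot be covered by the image of the complement of $U$, which has dimension at most two. That contradicts injectivity on $U$. The claim about the image is given by Lemmas~\ref{lem: jacobians} and~\ref{lem: products}.
\end{proof}

Return to the family of abelian surfaces over $\HH^2$ from Section~\ref{sec: eigenforms}. For a section $\xi$ of order three put:
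\[ \Psi_\xi(\tau_1,\tau_2)=\Psi(B,\xi,dz_1,dz_2). \]

\begin{theorem}[Theorem~\ref{thm: Z}] \label{thm: divisor} Let $D\geqslant5$. Each $\Psi_\xi$ is holomorphic, and $\Gamma_D$ permutes the functions $\Psi_\xi^N$ with weight $(3N,12N)$. The Prym map gives a bijection:
\[ A_D(\fa)\longrightarrow\big\{(\tau_1,\tau_2,\pm\xi) : \xi\in S(\fa),\ \Psi_\xi(\tau_1,\tau_2)=0\big\}\big/\,\Gamma_D. \]
For every fixed $\tau_1$, all zeros of $\tau_2\mapsto\Psi_\xi(\tau_1,\tau_2)$ have order exactly three.
\end{theorem}

\begin{proof} The eigenforms have degree at least three. Holomorphy thus follows from Proposition~\ref{prop: extension}, the weight from \eqref{eqn: weights}, and the bijection from Theorem~\ref{thm: torelli}.

Varying $\tau_2$ traces out an immersed curve along which the periods of $dz_1$ are constant. The second map in \eqref{eqn: periods} is a local isomorphism at points of degree at least three, so this curve is transverse to $\Omega Z$. The divisor of $\Psi$ is $3Z$, which gives the order of vanishing.
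\end{proof}

In both remaining sections we use the product:
\begin{equation} \label{eqn: Phi} \Phi=\prod_{\xi\in S(\fa)}\Psi_\xi^N. \end{equation}
Writing $n=n(\fa)$, it is a modular form of weight $(3nN,12nN)$ for $\Gamma_D$. The points $\xi$ and $-\xi$ contribute equally, so its divisor is $6N$ times the pushforward of $A_D(\fa)$ to $X_D$.

\section{Non-square discriminants} \label{sec: nonsquare}

\begin{theorem}[Theorem~\ref{thm: X}] \label{thm: nonsquare} If $D$ is not a square, then $\chi(A_D(\fa))=-n(\fa)\chi(X_D)$ and $\chi(A_D)=-80\chi(X_D)$.
\end{theorem}

\begin{proof} Let $\mu_j$ be the hyperbolic area form in $\tau_j$, divided by $2\pi$. We use the following standard formula \cite{vdG,Bai}. If $F\neq0$ is a Hilbert modular form of weight $(k_1,k_2)$ for $\Gamma_D$, then
\begin{equation} \label{eqn: integration} \int_{\operatorname{div}F}\mu_1=\int_{X_D}\frac{k_1\mu_1+k_2\mu_2}{2}\wedge\mu_1=\frac{k_2}{2}\,\chi(X_D). \end{equation}
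For non-square $D$ the cusps make no contribution here, since the classes $\mu_j$ are trivial on the curves resolving them. Moreover $\Gamma_D/\pm1$ has only isolated fixed points, so no curve in $X_D$ has a nontrivial generic stabiliser.

The hyperbolic metric of $A_D(\fa)$ is pulled back by $\tau_1$, so the integral of $\mu_1$ over it equals $-\chi(A_D(\fa))$. Applying \eqref{eqn: integration} to $\Phi$ gives:
\[ -6N\,\chi(A_D(\fa))=6nN\,\chi(X_D). \]
This is the first claim. The second follows because the numbers $n(\fa)$ sum to $80$.
\end{proof}

\section{Square discriminants} \label{sec: square}

\noindent Now let $D=d^2$ with $d\geqslant3$. The cusps do contribute in this case. We state the formula in Section~\ref{sec: square formula}, find the order of $\Psi$ at a cusp in Section~\ref{sec: cusps}, and give the proof in Section~\ref{sec: square proof}.

\subsection{Formula} \label{sec: square formula} The kernel of $B\to\CC/\Pi$ is an elliptic curve $E$, on which the polarisation has degree $d$. Let $E'$ be the complementary elliptic curve. If $3\nmid d$, then $B[3]$ is the orthogonal sum of $B[\fp]=E[3]$ and $B[\fp']=E'[3]$. If $3\mid d$, then $B[\fp]=E[3]=E'[3]$ is isotropic.

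Since $i(P)-i(Q)=2\xi$, the relative period $\int_Q^P\omega$ lies in $\Pi$ exactly when $\xi\in E$. This matches the labelling in the introduction.

\begin{theorem}[Theorem~\ref{thm: Y}] \label{thm: square} With $n(\fa)$ and $k(\fa)$ as in \eqref{eqn: table}:
\[ \chi(A_{d^2}(\fa))=-\frac{n(\fa)}{72}\,\big(d-k(\fa)\big)\,\varphi_2(d), \qquad \chi(A_{d^2})=-\frac{10d-21}{9}\,\varphi_2(d). \]
\end{theorem}

\subsection{Orders at the cusps} \label{sec: cusps} We use the standard coordinates on $\CC^2/(\Z^2+\tau\Z^2)$. Let $\delta$ be the lattice vector $(0,1)$, and put $L=\Z+\tau_{11}\Z$ and $b=\tau_{12}$. We write $\mathrm i=\sqrt{-1}$. The symbol $\asymp$ means that the ratio of absolute values tends to a nonzero constant.

\begin{proposition} \label{prop: cusps} Fix $\tau_{11}$ and $b$ with $2b\notin L$, and let $q=e^{2\pi \mathrm i\tau_{22}}$ tend to zero. Then $\Psi(B,\xi,dz_1,dz_2)\asymp q^{\nu(\xi)}$, where:
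\[ \nu(\xi)=\begin{cases} 9 & \text{if $\xi=\pm\delta/3$,}\\ 1 & \text{if $\xi\neq\pm\delta/3$ is orthogonal to $\delta/3$ for the Weil pairing,}\\ 7/3 & \text{otherwise.}\end{cases} \]
\end{proposition}

\begin{proof} Let $\vartheta$ be the odd theta function of $L$. Put $h=e^{\pi \mathrm i\tau_{22}}$, $z=z_1$ and $w=e^{2\pi \mathrm iz_2}$. Choose $m$ odd in the first variable and zero in the second. Then $\theta$ is odd, and
\[ \theta=\sum_{j\in\Z}h^{j^2}w^j\,\vartheta(z+jb), \qquad T=\sum_{j\in\Z+\eta_2'}e^{2\pi \mathrm ij\eta_2''}\,h^{j^2}w^j\,\tilde\vartheta(z+jb). \]
Here $\tilde\vartheta$ is $\vartheta$ with its characteristic shifted by $(\eta_1',\eta_1'')$, so its zeros lie in $\frac13L$. The coefficient of $q$ in $\chi_{10}$ is a nonzero multiple of $\vartheta(b)^2$. Hence $\chi_{10}\asymp h^2$, and $C$ is smooth for small $h$.

At $h=0$ the equations $\theta=0$ and $h^{-1}\theta_{z_2}=0$ have the nondegenerate solution $(z_1,z_2)=(0,1/4)$. It extends to a solution $c$, holomorphic in $h$, at which:
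\[ z=-2\mathrm ih\,\frac{\vartheta(b)}{\vartheta'(0)}+O(h^2), \qquad w=\mathrm i+O(h), \qquad \theta_{z_1}\asymp1, \qquad \theta_{z_2z_2}\asymp h. \]
With $T_\pm=T(\pm c)$, Lemma~\ref{lem: evaluation} gives:
\begin{equation} \label{eqn: cusp estimate} \Psi\asymp h^3\,\frac{(T_+^3+T_-^3)^3}{T_+^3-T_-^3}. \end{equation}
Put $\zeta=e^{2\pi \mathrm i\eta_2''}$. We take the three cases in turn.

\smallskip
\emph{First case.} Here $\eta_2'=0$, $\tilde\vartheta=\vartheta$ and $\zeta\neq1$. Let $t_j$ be the value of $w^j\vartheta(z+jb)$ at $c$. As $h\to0$ we have $t_{\pm1}\to \mathrm i\vartheta(b)$ and $t_2-t_{-2}\to-2\vartheta(2b)$. The equations defining $c$ give:
\[ \sum_jh^{j^2}t_j=0, \qquad t_1-t_{-1}=-2h^3(t_2-t_{-2})+O(h^8). \]
Now $T_+=\sum_j\zeta^jh^{j^2}t_j$ and $T_-=-\sum_j\zeta^{-j}h^{j^2}t_j$. The first equation gives $T_+=-3\mathrm i\vartheta(b)h+O(h^2)$. The second gives:
\[ T_++T_-=(\zeta-\zeta^2)\big(h(t_1-t_{-1})-h^4(t_2-t_{-2})\big)+O(h^9)=6(\zeta-\zeta^2)\,\vartheta(2b)\,h^4+O(h^5). \]
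Thus $T_+^3+T_-^3\asymp h^6$ and $T_+^3-T_-^3\asymp h^3$. By \eqref{eqn: cusp estimate}, $\Psi\asymp h^{18}=q^9$.

\smallskip
\emph{Second case.} Here $\eta_2'=0$, and $T_\pm\to\tilde\vartheta(0)\neq0$. Put $F=\tilde\vartheta/\vartheta$, and let $F_0=\tilde\vartheta'(0)/\vartheta'(0)$ be its constant Laurent coefficient at the origin. Expanding to first order:
\[ T_+-T_-=2\mathrm i\,\vartheta(b)\big(\zeta F(b)+\zeta^{-1}F(-b)-2F_0\big)h+O(h^2). \]
We claim that the bracket is nonzero for $b\notin L$. The function $F$ transforms by a character of $L$ of order three; call its kernel $L_0$. Translating $b$ by an element of $L$, we may assume $\zeta=1$. The bracket is then a function on $\CC/L_0$. It has a simple pole at each of the two nonzero points of $L/L_0$, no other poles, and a double zero at the origin. So it has no other zeros, which proves the claim.

Thus $T_+^3+T_-^3\asymp1$ and $T_+^3-T_-^3\asymp h$. By \eqref{eqn: cusp estimate}, $\Psi\asymp h^2=q$.

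\smallskip
\emph{Third case.} Replacing $\xi$ by $-\xi$ if necessary, we take $\eta_2'=1/3$. The terms $j=1/3$ and $j=-2/3$ dominate, and give
\[ T_\pm^3=h^{1/3}\big(\pm \mathrm i\,U^3+3U^2V\,h^{1/3}+O(h^{2/3})\big), \]
where $U$ and $V$ equal $\tilde\vartheta(b/3)$ and $\tilde\vartheta(-2b/3)$ up to roots of unity. Both are nonzero because $2b\notin L$. Thus $T_+^3+T_-^3\asymp h^{2/3}$ and $T_+^3-T_-^3\asymp h^{1/3}$. By \eqref{eqn: cusp estimate}, $\Psi\asymp h^{14/3}=q^{7/3}$.
\end{proof}

\subsection{Proof} \label{sec: square proof}

\begin{proof}[Proof of Theorem~\ref{thm: square}] Sending a form to $\CC/\Pi$ defines an orbifold covering $A_D(\fa)\to\HH/\PSL_2(\Z)$. If its degree is $M$, then $\chi(A_D(\fa))=-M/6$.

The fibre of $X_D$ over a general elliptic curve is obtained by fixing $\tau_1$. It is the quotient of the $\tau_2$ half-plane by the symplectic automorphisms of $H_1(B,\Z)$ which act trivially on $H_1(E',\Z)$. These form the principal congruence subgroup $\Gamma(d)\subseteq\SL(H_1(E,\Z))$. This group acts freely, has index $I=d\varphi_2(d)/2$ in $\PSL_2(\Z)$, and has $I/d$ cusps. On the fibre, the product $\Phi$ of \eqref{eqn: Phi} is a modular form of weight $12nN$. By Theorem~\ref{thm: divisor} it has $6NM$ zeros away from the cusps, counted with multiplicity.

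A cusp is represented by a primitive vector $\delta\in H_1(E,\Z)$. Choose a symplectic basis of $H_1(B,\Z)$ in which $\delta$ is the lattice vector $(0,1)$. As $\omega$ has period zero along $\delta$, it is a multiple of the standard form $dz_1$. Its periods are constant on the fibre, so $\tau_{11}$ and $b=\tau_{12}$ are constant while $\tau_{22}$ varies. The degree $d$ is the index of $L$ in $L+\Z b$. Since $d\geqslant3$ we have $2b\notin L$.

The symplectic form on $H_1(E,\Z)$ is $d$ times a unimodular one. The stabiliser of the cusp in $\Gamma(d)$ is therefore generated by the transvection along $\delta$, which acts by $\tau_{22}\mapsto\tau_{22}+1$. So $q$ is a local parameter at the cusp. By Proposition~\ref{prop: cusps} the order of $\Phi$ there is $N\sum_{\xi\in S(\fa)}\nu(\xi)$.

The point $\delta/3$ is a nonzero element of $E[3]$. The description of $B[3]$ in Section~\ref{sec: square formula} then gives the number of $\xi\in S(\fa)$ of each kind:
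\[
\begin{array}{cc|ccc|c}
 & \fa & \nu=9 & \nu=1 & \nu=7/3 & \sum\nu \\ \hline
3\nmid d & \fp & 2 & 0 & 6 & 32 \\
 & \fp' & 0 & 8 & 0 & 8 \\
 & (3) & 0 & 16 & 48 & 128 \\ \hline
3\mid d & \fp & 2 & 6 & 0 & 24 \\
 & (3) & 0 & 18 & 54 & 144
\end{array}
\]
In every row the sum equals $n\,k(\fa)$. The valence formula now reads:
\[ 6NM+\frac{I}{d}\cdot Nn\,k(\fa)=nNI. \]
Hence $\chi(A_D(\fa))=-\frac{nI}{36}\left(1-k(\fa)/d\right)$, which is the first claim. For the second, the numbers $n(\fa)$ sum to $80$ and the numbers $n(\fa)k(\fa)$ sum to $168$, whether or not $3\mid d$.
\end{proof}

\subsection{Counting square-tiled surfaces} A square-tiled surface is \textbf{reduced} if its relative periods generate the square lattice.

\begin{corollary} \label{cor: origami} Every square-tiled surface in $\Omega A$ has an even number of squares. For $m\geqslant4$ with $m\neq6$, the number of reduced ones with $2m$ squares is:
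\[ \varphi_2(m)\cdot\begin{cases} (2m-8)/3 & \text{if $3\nmid m$,}\\ (11m-41)/12 & \text{if $3\mid m$ and $9\nmid m$,}\\ (8m-30)/9 & \text{if $9\mid m$.}\end{cases} \]
\end{corollary}

\begin{proof} A form of degree $d$ covers $\CC/\Pi$ with degree $2d$. Its relative periods generate $\Pi$ if $\fa=\fp$, and an overlattice of index three otherwise. So a reduced surface has $2d$ squares in the first case and $6d$ in the second.

The reduced surfaces on a Teichm\"uller curve form a single $\SL_2(\Z)$-orbit. Their Veech groups contain $-1$, so their number is $-6$ times the Euler characteristic. We therefore add the contribution of $A_{m^2}(\fp)$ and, if $m=3d$, those of $A_{d^2}(\fa)$ for $\fa\neq\fp$. The result follows from Theorem~\ref{thm: square}, since $\varphi_2(3d)/\varphi_2(d)$ is $8$ if $3\nmid d$ and $9$ if $3\mid d$.
\end{proof}

\subsection{Comparing with known constraints} We close with two independent checks, neither of which is used above.

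First, a square-tiled surface with two zeros of order three needs at least eight squares. So $A_9(\fp)$ must be empty, and indeed Theorem~\ref{thm: square} gives $\chi(A_9(\fp))=0$.

Second, for non-square $D$ the weight $(3,12)$ shows that $\int\mu_2/\int\mu_1=1/4$ on $A_D(\fa)$. This ratio is the second Lyapunov exponent of the Prym variety, averaged over the components \cite{Bai,MT}. On the other hand, every Teichm\"uller curve in the non-hyperelliptic component of the stratum $(3,3)$ has sum of exponents $2$ \cite{CM}. By \cite{EKZ}, the anti-invariant part of this sum exceeds the invariant part by $1/2$. The anti-invariant exponents therefore add up to $1+1/4$, as the weight predicts.

\end{document}
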